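\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dee}{\mathrm{d}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\odel}{\overline{\delta}^c}
\newcommand{\od}{\overline{d}^c}
\newcommand{\Gad}{\Gamma_{\mathrm{ad}}}

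\title{Behavioural pseudometrics for strong Markov processes:\\ logics, couplings and an exact comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Clerc and Panangaden introduced two behavioural pseudometrics for continuous-time Markov processes, one built from transition kernels and one from trajectories. For mass-preserving diffusions with a continuous observable and a discount factor $c<1$, they characterized each by a real-valued logic and showed that the first is bounded by the second.

We prove both characterizations for all $0<c\le 1$ and for every right-continuous strong Markov process whose observable is right-continuous along trajectories. Jumps and killing are allowed. Neither the strong Markov property nor the condition on the observable can be dropped. We then express both pseudometrics as minima over co-adapted couplings. They vanish on the same pairs of states, namely the bisimilar ones, although one can be the Euclidean metric while the other is the discrete metric. Finally, we determine exactly which pairs of pseudometrics arise in this way, up to a choice of scale.
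\end{abstract}

\section{Introduction}

Bisimulation~\cite{Milner,Park} identifies the states of a transition system that can match each other's behaviour. Larsen and Skou~\cite{LS} gave its probabilistic form. Since an arbitrarily small change in a probability can destroy bisimilarity, Desharnais et al.~\cite{DGJP} and van Breugel and Worrell~\cite{vBW} replaced the equivalence by a pseudometric. In discrete time this pseudometric vanishes exactly on bisimilar pairs, and it has three descriptions: as a fixpoint, through a real-valued logic, and through optimal couplings~\cite{CvBW,Moulos,Calo}. Luckhardt et al.~\cite{LBK} extended the logical description to analytic state spaces.

In continuous time there is no next step to compare. Chen, Clerc and Panangaden~\cite{CCP19} defined bisimulation for Feller--Dynkin processes using sets of trajectories, and Di Lavore et al.~\cite{DFR} have since given a coalgebraic account of such equivalences. In~\cite{CCP23}, Chen et al.\ constructed two pseudometrics: $\odel$ from the transition kernels and $\od$ from the laws of the trajectories. Their main theorems say that each is a least fixpoint and coincides with the distance given by a logic. These theorems assume that no mass is lost, that trajectories are continuous, that the laws and the observable are continuous in the state, and that $c<1$. The authors proved $\odel\le\od$. They asked whether equality holds, and whether loss of mass or L\'evy processes could be treated.

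The closest later results are by the same authors. The theory of $\odel$ is extended in~\cite{CCP25a} to mass-preserving Feller--Dynkin processes with jumps. The theory of $\od$ is presented in~\cite{CCP25b}, still for diffusions and $c<1$, with a remark that loss of mass can be accommodated under an extra continuity condition on the observable. That paper also examines an example under both pseudometrics, and we claim no priority for the bare fact that they can differ.

Our aim is to remove these restrictions and to find the exact relationship between the two pseudometrics.
\begin{enumerate}
\item The fixpoint and logical characterizations of both pseudometrics hold for every right-continuous strong Markov process on a Polish space and every $0<c\le1$. The observable need only be right-continuous along trajectories (Theorem~\ref{thm:logic}). This covers all Feller--Dynkin processes with a continuous observable, with or without loss of mass.
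\item With $D_t=c^t|\obs(X_t)-\obs(Y_t)|$, we have
\[
\odel(x,y)=\min_\gamma\ \sup_\tau\ \EE_\gamma[D_\tau],
\qquad
\od(x,y)=\min_\gamma\ \Big\|\sup_t D_t\Big\|_{L^\infty(\gamma)},
\]
where $\gamma$ ranges over co-adapted couplings and $\tau$ over stopping times (Theorem~\ref{thm:coupling}).
\item Both pseudometrics vanish exactly on bisimilar pairs (Theorem~\ref{thm:kernel}). Contrary to what the abstract of~\cite{CCP23} suggests, they give the same behavioural equivalence. They can nevertheless give different topologies (Example~\ref{ex:absorbed}).
\item The pseudometric $\od$ is a supremum of tests that are each Lipschitz for $\odel$. Apart from measurability and scale, this property and the inequality $\odel\le\od$ are the only constraints on the pair (Theorem~\ref{thm:pairs}).
\end{enumerate}

Several ideas are borrowed. Approximating nonexpansive functions by lattice expressions comes from~\cite{vBW,CCP23}. Co-adapted couplings are the bicausal couplings of adapted optimal transport~\cite{Lassalle,BBPSZ}, a subject related to the adapted distributions of Hoover and Keisler~\cite{HK}. Bounding a behavioural distance by a supermartingale under a given coupling is the idea behind stochastic bisimulation functions~\cite{JP}.

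\paragraph*{Organization of the paper:}
Section~\ref{sec:background} states two lemmas on optimal transport, and Section~\ref{sec:processes} describes our processes. Section~\ref{sec:logic} treats the functionals and the logics. Section~\ref{sec:couplings} gives the description through couplings, which Section~\ref{sec:compare} uses to compare the two pseudometrics.

\section{Mathematical background}\label{sec:background}

In this section $Z$ is a universally measurable subset of a Polish space, with the trace of the Borel $\sigma$-algebra. A probability measure on $Z$ is carried by a Borel subset of the ambient space, so regular conditional probabilities exist. The two lemmas below are proved in Appendix~\ref{app:background}.

\subsection{Couplings}

For probability measures $\mu,\nu$ on $Z$, let $\Gamma(\mu,\nu)$ be the set of probability measures on $Z\times Z$ with marginals $\mu$ and $\nu$.

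Call a function on $Z\times Z$ \emph{tame} if it has the form $\Phi(a(z),b(z'))$, where $a,b:Z\to[0,1]^k$ are measurable and $\Phi$ is continuous and real-valued. A continuous function of finitely many tame functions is tame. So is the indicator of a finite union of measurable rectangles. The following form of compactness is well known.

\begin{lemma}\label{lem:compact}
Every sequence in $\Gamma(\mu,\nu)$ has a subsequence $(\gamma_n)$ for which there is $\gamma\in\Gamma(\mu,\nu)$ with $\int\varphi\,\dee\gamma_n\to\int\varphi\,\dee\gamma$ for every tame $\varphi$.
\end{lemma}

\subsection{Optimal transport theory}

For a universally measurable cost $m:Z\times Z\to[0,1]$, put
\[
W(m)(\mu,\nu)=\inf_{\gamma\in\Gamma(\mu,\nu)}\int m\,\dee\gamma .
\]
A nonempty countable set $A$ of measurable functions $Z\to[0,1]$ defines a measurable pseudometric
\[
m_A(z,z')=\sup_{a\in A}|a(z)-a(z')| .
\]
We call $A$ \emph{symmetric} if for each $a\in A$ there is $a^*\in A$ such that $a+a^*$ is constant. For $q\in\QQ\cap[0,1]$, write $a\ominus q=\max\{0,a-q\}$ and $a\oplus q=\min\{1,a+q\}$. Let $[A]$ be the closure of $A$ under these operations and under binary $\min$ and $\max$.

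\begin{lemma}\label{lem:dual}
If $A$ is symmetric, then the infimum defining $W(m_A)(\mu,\nu)$ is attained, and
\[
W(m_A)(\mu,\nu)=\sup_{h\in[A]}\Big|\int h\,\dee\mu-\int h\,\dee\nu\Big| .
\]
\end{lemma}

No continuity is assumed here. This is what allows us to leave the class of diffusions.

\section{The processes we consider: right processes}\label{sec:processes}

\subsection{Trajectories}

Let $E$ be a Polish space and $\Omega$ the set of right-continuous maps $\omega:[0,\infty)\to E$. Put $X_t(\omega)=\omega(t)$ and $\theta_t\omega=\omega(t+\cdot)$. Let $\cA=\sigma(X_s:s\ge0)$ and $\cA_t=\sigma(X_s:s\le t)$.

Restriction to rational times identifies $(\Omega,\cA)$ with a subset of $E^{\QQ_{\ge0}}$. A point $w$ lies in this subset exactly when, for every real $t\ge0$, the limit of $w(q)$ as $q\downarrow t$ exists and equals $w(t)$ if $t$ is rational. The subset is therefore co-analytic, hence universally measurable, and Section~\ref{sec:background} applies to $\Omega$.

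\begin{definition}
A \emph{right process} is a family $(\PP^x)_{x\in E}$ of probability measures on $\Omega$, Borel in $x$, such that $\PP^x(X_0=x)=1$ and the strong Markov property holds: for every bounded measurable $g$ and every stopping time $\tau$ of $(\cA_{t+})$,
\[
\EE^x[g(\theta_\tau X)\mid\cA_{\tau+}]=\EE^{X_\tau}[g]\quad\text{on }\{\tau<\infty\}.
\]
We write $P_t(x)$ for the law of $X_t$ under $\PP^x$.
\end{definition}

Every Feller--Dynkin process is a right process on the one-point compactification of its state space, where lost mass is sent to an absorbing point $\partial$ \cite[III.7--III.9]{RW}. This includes all L\'evy processes. As in~\cite{CCP23}, a \emph{diffusion} is a Feller--Dynkin process that loses no mass, has continuous trajectories, and for which $x\mapsto\PP^x$ is weakly continuous.

\subsection{Observables}

\begin{definition}
A Borel function $f:E\to[0,1]$ is \emph{regular} if $t\mapsto f(X_t)$ is right-continuous $\PP^x$-almost surely for every $x$. A measurable function $g:\Omega\to[0,1]$ is \emph{regular} if the same holds for $t\mapsto g(\theta_tX)$. An \emph{observable} is a regular function $\obs:E\to[0,1]$.
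\end{definition}

Continuous functions are regular. For a Feller--Dynkin process, so is any function that is continuous away from $\partial$, whatever its value at $\partial$.

\begin{lemma}\label{lem:regular}
If $g:\Omega\to[0,1]$ is regular, then so is $f(x)=\EE^x[g]$.
\end{lemma}

\begin{proof}
Work under $\PP^x$ with the usual augmentation of $(\cA_t)$. The process $X$ is right-continuous and adapted, so $f(X_t)$ is optional. By the strong Markov property, it is the optional projection of $g(\theta_tX)$. The optional projection of a bounded measurable right-continuous process is almost surely right-continuous \cite[Theorem VI.47]{DM}.
\end{proof}

From now on we fix a right process, an observable and a discount factor $0<c\le1$.

\section{Functionals and real-valued logics}\label{sec:logic}

We recall the definitions of~\cite{CCP23}, with Borel pseudometrics in place of lower semi-continuous ones. We then show that one application of a functional corresponds to one more modality in the logic. This also proves that the functionals can be iterated.

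\subsection{The functionals}

For a $1$-bounded Borel pseudometric $m$ on $E$, let $U_c(m)(\omega,\omega')=\sup_{t\ge0}c^tm(\omega(t),\omega'(t))$. This function is universally measurable, by the measurable projection theorem. Define
\[
\cF_c(m)(x,y)=\sup_{t\ge0}c^t\,W(m)(P_t(x),P_t(y)),
\qquad
\cG_c(m)(x,y)=W(U_c(m))(\PP^x,\PP^y).
\]
Both functionals are monotone, and
\begin{equation}\label{eq:order}
m\le\cF_c(m)\le\cG_c(m).
\end{equation}
For the first inequality take $t=0$. For the second, evaluate a coupling of $\PP^x$ and $\PP^y$ at time $t$.

Starting from $\delta_0(x,y)=d_0(x,y)=|\obs(x)-\obs(y)|$, put
\[
\delta_{n+1}=\cF_c(\delta_n),\qquad d_{n+1}=\cG_c(d_n),\qquad
\odel=\sup_n\delta_n,\qquad \od=\sup_nd_n .
\]

\subsection{The logics}

With $q\in\QQ\cap[0,1]$ and $t\in\QQ_{\ge0}$, the expressions are
\begin{align*}
f\in\Lambda&::=q\mid\obs\mid\min\{f_1,f_2\}\mid1-f\mid f\ominus q\mid\langle t\rangle f,\\
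f\in\cL_\sigma&::=q\mid\obs\mid1-f\mid\textstyle\int g,\\
g\in\cL_\tau&::=f\circ\ev_t\mid\min\{g_1,g_2\}\mid\max\{g_1,g_2\}\mid g\ominus q\mid g\oplus q,
\end{align*}
where $f\in\cL_\sigma$ in the last line. Expressions of $\Lambda$ and $\cL_\sigma$ denote functions on $E$, and those of $\cL_\tau$ denote functions on $\Omega$. The connectives act pointwise, and
\[
(f\circ\ev_t)(\omega)=c^tf(\omega(t)),\qquad
\big(\textstyle\int g\big)(x)=\EE^x[g],\qquad
\langle t\rangle f=\textstyle\int(f\circ\ev_t).
\]
We identify an expression with the function it denotes. Note that $\max$ and $\oplus$ are definable in $\Lambda$ using $1-f$.

The connectives preserve regularity, and so does $f\mapsto f\circ\ev_t$. By Lemma~\ref{lem:regular}, every expression is therefore regular. The logical distances are $\lambda^c=m_\Lambda$ and $\ell^c=m_{\cL_\sigma}$. Let $\Lambda_n\subset\Lambda$ and $\cL_n\subset\cL_\sigma$ consist of the expressions in which $\langle t\rangle$, respectively $\int$, is nested at most $n$ times.

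\subsection{Fixpoints}

For a set $A$ of functions on $E$, put $A^{\ev}=\{f\circ\ev_t:f\in A,\ t\in\QQ_{\ge0}\}$ and
\[
A^{\cF}=\{\langle t\rangle h:h\in[A],\ t\in\QQ_{\ge0}\},
\qquad
A^{\cG}=\{\textstyle\int g:g\in[A^{\ev}]\}.
\]

\begin{lemma}\label{lem:step}
Let $A$ be a nonempty countable symmetric set of regular functions on $E$. Then $\cF_c(m_A)=m_{A^{\cF}}$ and $\cG_c(m_A)=m_{A^{\cG}}$. All the transport costs involved are attained.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual},
\[
\cF_c(m_A)(x,y)=\sup_{h\in[A]}\ \sup_{t\ge0}\ c^t\big|\EE^x[h(X_t)]-\EE^y[h(X_t)]\big|.
\]
Each $h$ is regular, so the inner quantity is right-continuous in $t$. Rational times thus give the same supremum.

Under any coupling of $\PP^x$ and $\PP^y$, almost surely all the functions $t\mapsto f(\omega(t))$ and $t\mapsto f(\omega'(t))$ with $f\in A$ are right-continuous. Hence $U_c(m_A)=m_{A^{\ev}}$ almost surely. The set $A^{\ev}$ is symmetric, and Lemma~\ref{lem:dual} on $\Omega$ gives the second identity.
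\end{proof}

\begin{theorem}\label{thm:logic}
For every right process, every observable and every $0<c\le1$, we have $\delta_n=m_{\Lambda_n}$ and $d_n=m_{\cL_n}$ for all $n$. Consequently
\[
\odel=\lambda^c\qquad\text{and}\qquad\od=\ell^c .
\]
These are the least fixpoints above $\delta_0$ of $\cF_c$ and $\cG_c$ respectively, among all $1$-bounded Borel pseudometrics. Moreover $\odel\le\od$.
\end{theorem}

\begin{proof}
The connectives are nonexpansive, so closing a set $A$ under them does not change $m_A$. Hence $m_{\Lambda_0}=m_{\cL_0}=\delta_0$.

The sets $\Lambda_n$ and $\cL_n$ are symmetric, because they are closed under $1-f$. Since $f=\langle0\rangle f=\int(f\circ\ev_0)$, the sets $\Lambda_{n+1}$ and $\cL_{n+1}$ are obtained from $\Lambda_n^{\cF}$ and $\cL_n^{\cG}$ by applying connectives. Lemma~\ref{lem:step} and induction give the formulas for $\delta_n$ and $d_n$, which are in particular Borel. Taking suprema gives $\odel=\lambda^c$ and $\od=\ell^c$.

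As sets of functions, $\Lambda^{\cF}=\Lambda$ and $\cL_\sigma^{\cG}=\cL_\sigma$. So Lemma~\ref{lem:step} shows that $\lambda^c$ and $\ell^c$ are fixpoints. By monotonicity, a fixpoint above $\delta_0$ lies above every iterate. The last claim follows from~\eqref{eq:order} and monotonicity.
\end{proof}

\subsection{The hypotheses cannot be dropped}

Both examples are adapted from~\cite{CCP19}. Here and below, $\chi(b)=\min\{1,\max\{0,b\}\}$.

\begin{example}[Regularity of the observable]\label{ex:irregular}
Take the motion $X_t=x+t$ on $\RR$ with $\obs=\one_{\{0\}}$. By induction, every expression is constant on $(\RR\setminus\QQ)\cup(0,\infty)$. So $\lambda^c$ and $\ell^c$ vanish at $(-\sqrt2,1)$. However $\cF_c(\delta_0)(-\sqrt2,1)\ge c^{\sqrt2}$. By~\eqref{eq:order} and monotonicity, neither logical distance is a fixpoint.

Allowing real times in the expressions would not save the theorem. For Brownian motion with the same function $\obs$, every expression would still be constant on $\RR\setminus\{0\}$. Yet $\cG_c(\delta_0)(1,2)>0$, because the probability of hitting $0$ by time $1$ differs between these starting points.
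\end{example}

\begin{example}[The strong Markov property]
For a sign $\xi=\pm1$, define two curves in $\RR^3$:
\[
p_\xi(s)=(s,\xi\max\{s,0\},0),\qquad
p'_\xi(s)=\begin{cases}(s,0,1)&s<0,\\(s,\xi s,2\xi)&s\ge0.\end{cases}
\]
The process follows these curves, with $s$ increasing at unit speed. If the starting point does not determine $\xi$, it is chosen by a fair coin. All other points are absorbing. This is a right-continuous Markov process, and $\obs(s,z,i)=\chi(z+\frac12)$ is continuous.

Let $x=p_\xi(-\sqrt2)$ and $y=p'_\xi(-\sqrt2)$. By induction, every expression of $\Lambda$ or $\cL_\sigma$ takes the same value at $p_\xi(s)$ and $p'_\xi(s)$ whenever $s\in-\sqrt2+\QQ_{\ge0}$. Thus $\lambda^c(x,y)=\ell^c(x,y)=0$.

At $s=0$ the sign is determined on the second curve but not on the first. Looking half a time unit ahead, any $m\ge\delta_0$ with $\cF_c(m)\le m$ satisfies $m(p_\xi(0),p'_\xi(0))\ge c^{1/2}/2$. Hence $m(x,y)\ge c^{\sqrt2+1/2}/2$. Again neither logical distance is a fixpoint.
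\end{example}

\section{Another approach through couplings}\label{sec:couplings}

We now describe both pseudometrics without iteration. The two copies of the process are run together, and neither is allowed to anticipate the other.

\subsection{Co-adapted couplings}

Let $(X,Y)$ be the coordinates on $\Omega\times\Omega$ and $\cJ_t=\sigma(X_s,Y_s:s\le t)$.

\begin{definition}
A coupling $\gamma\in\Gamma(\PP^x,\PP^y)$ is \emph{co-adapted} if, for all $t\ge0$ and all bounded measurable $g$,
\begin{equation}\label{eq:coadapted}
\EE_\gamma[g(\theta_tX)\mid\cJ_t]=\EE^{X_t}[g],\qquad
\EE_\gamma[g(\theta_tY)\mid\cJ_t]=\EE^{Y_t}[g].
\end{equation}
The set of such couplings is denoted $\Gad(x,y)$.
\end{definition}

For instance, two copies that are adapted to, and Markov with respect to, a common filtration have a co-adapted joint law. Put $D_t=c^t|\obs(X_t)-\obs(Y_t)|$. This process is almost surely right-continuous under every coupling.

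\begin{theorem}\label{thm:coupling}
For all states $x,y$,
\[
\odel(x,y)=\min_{\gamma\in\Gad(x,y)}\ \sup_\tau\ \EE_\gamma[D_\tau],
\qquad
\od(x,y)=\min_{\gamma\in\Gad(x,y)}\ \Big\|\sup_{t\ge0}D_t\Big\|_{L^\infty(\gamma)},
\]
where $\tau$ ranges over the bounded stopping times of $(\cJ_{t+})$. Both minima are attained.
\end{theorem}

The next two subsections prove the two inequalities.

\subsection{From couplings to the logics}

Let $N(f)$ be the number of occurrences of $\obs$ in an expression $f$.

\begin{lemma}\label{lem:sound}
Let $\gamma\in\Gad(x,y)$.
\begin{enumerate}
\item If $f\in\Lambda$, then $|f(x)-f(y)|\le\sup_\tau\EE_\gamma[D_\tau]$.
\item If $f\in\cL_\sigma$, then $|f(x)-f(y)|\le\|\sup_tD_t\|_{L^\infty(\gamma)}$.
\item If $f\in\cL_\sigma$, then $|f(x)-f(y)|\le N(f)\sup_t\EE_\gamma[D_t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For functions $f$ on $E$ and $g$ on $\Omega$, write
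\[
D_t(f)=c^t|f(X_t)-f(Y_t)|,\qquad D_t(g)=c^t|g(\theta_tX)-g(\theta_tY)| .
\]
We have $D_t(q)=0$ and $D_t(\obs)=D_t$. A unary connective does not increase $D_t(\cdot)$. For $\min$ and $\max$, its value is at most the larger of the values for the two arguments. Finally, by~\eqref{eq:coadapted},
\begin{equation}\label{eq:rules}
D_t(f\circ\ev_s)=D_{t+s}(f),\qquad
D_t\big(\textstyle\int g\big)\le\EE_\gamma[D_t(g)\mid\cJ_t]\quad\text{a.s.}
\end{equation}

Let $r=\|\sup_tD_t\|_{L^\infty(\gamma)}$ and $r'=\sup_t\EE_\gamma[D_t]$. By structural induction, these rules show that every expression $e$ of $\cL_\sigma$ or $\cL_\tau$ satisfies, for every $t$,
\[
D_t(e)\le r\quad\text{a.s.},\qquad \EE_\gamma[D_t(e)]\le N(e)\,r' .
\]
For the second bound we estimate a maximum by a sum. Taking $t=0$ proves (2) and (3).

For (1), we show that for each $f\in\Lambda$ and each $t$ there is a $(\cJ_s)$-stopping time $\tau\ge t$, taking finitely many values, such that $D_t(f)\le\EE_\gamma[D_\tau\mid\cJ_t]$ almost surely. For $q$ and $\obs$ take $\tau=t$. For a unary connective keep the same $\tau$. For $\min\{f_1,f_2\}$, use the stopping time for $f_1$ on the event $\{D_t(f_1)\ge D_t(f_2)\}\in\cJ_t$, and the one for $f_2$ elsewhere. For $\langle s\rangle f$, use the stopping time for $f$ at time $t+s$, together with~\eqref{eq:rules} and the tower property. Now take $t=0$ and integrate.
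\end{proof}

By Theorem~\ref{thm:logic}, parts (1) and (2) give the inequalities ``$\le$'' in Theorem~\ref{thm:coupling}.

\subsection{From fixpoints to couplings}

\begin{lemma}\label{lem:onestep}
For all $u,v\in E$ and $h>0$, each of the following conditions is satisfied by some $\pi\in\Gamma(P_h(u),P_h(v))$:
\[
\text{(F)}\quad c^h\int\odel\,\dee\pi\le\odel(u,v),
\qquad\qquad
\text{(G)}\quad c^h\,\od\le\od(u,v)\quad\pi\text{-a.e.}
\]
\end{lemma}

\begin{proof}
For (F), take an optimal coupling and use $\cF_c(\odel)=\odel$. For (G), Lemma~\ref{lem:step} gives $\gamma\in\Gamma(\PP^u,\PP^v)$ with $\int U_c(\od)\,\dee\gamma=\od(u,v)$. The term $t=0$ shows that $U_c(\od)\ge\od(u,v)$ almost surely. So equality holds almost surely, and we let $\pi$ be the law of $(X_h,Y_h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
It remains to construct optimal couplings. Fix $x,y$ and one of the conditions (F) and (G).

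\emph{Step 1: couplings on a grid.} Let $h=2^{-n}$. The triples $(u,v,\pi)$ such that $\pi\in\Gamma(P_h(u),P_h(v))$ satisfies the chosen condition form a Borel set. Its sections over $(u,v)$ are nonempty. By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, such a set has a universally measurable selection $(u,v)\mapsto\pi_{u,v}$.

Run a chain $(U_j,V_j)_{j\ge0}$ from $(x,y)$ with this kernel. At each step we may replace the kernel by a Borel one that agrees with it almost everywhere for the law of the current state. Given the joint past, $U_{j+1}$ has law $P_h(U_j)$ and $V_{j+1}$ has law $P_h(V_j)$. In particular $U$ has the law of $(X_{jh})_j$ under $\PP^x$, and similarly for $V$.

Given the chain, draw $X$ from $\PP^x$ conditioned on $(X_{jh})_j=U$, and independently draw $Y$ from $\PP^y$ conditioned on $(Y_{jh})_j=V$. This defines $\gamma_n\in\Gamma(\PP^x,\PP^y)$, under which $(X_{jh},Y_{jh})_j$ is the chain. Let $\gamma$ be a limit along a subsequence, as in Lemma~\ref{lem:compact}.

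\emph{Step 2: the limit is co-adapted.} For dyadic $t$, let $\cJ_t^0$ be the algebra generated by the events $\{X_s\in C\}$ and $\{Y_s\in C\}$, with $C$ Borel and $s\le t$ dyadic. By right-continuity it generates $\cJ_t$. Let $H\in\cJ_t^0$ and $g(\omega)=\prod_{i\le k}u_i(\omega(s_i))$, with $s_i$ dyadic and $u_i:E\to[0,1]$ continuous. The function
\[
\one_H\cdot\big(g(\theta_tX)-\EE^{X_t}[g]\big)
\]
is tame. Its $\gamma_n$-integral is zero once all the times involved lie on the grid. So its $\gamma$-integral is zero, and this extends to all $H\in\cJ_t$ by a monotone class argument.

For arbitrary $t$ and $H\in\cJ_t$, approach $t$ from above by dyadic times. We can pass to the limit because $g$ is regular and so, by Lemma~\ref{lem:regular}, is $z\mapsto\EE^z[g]$. A second monotone class argument gives~\eqref{eq:coadapted} for all bounded measurable $g$. The proof for $Y$ is identical.

\emph{Step 3: the bound in case (G).} Under $\gamma_n$, the sequence $c^{jh}\od(X_{jh},Y_{jh})$ is almost surely nonincreasing. Since $\delta_0\le\od$, the tame function $\max\{0,D_t-\od(x,y)\}$ has $\gamma_n$-integral zero for each dyadic $t$ and all large $n$. Its $\gamma$-integral is thus zero. By right-continuity, $\sup_tD_t\le\od(x,y)$ holds $\gamma$-almost surely.

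\emph{Step 4: the bound in case (F).} Under $\gamma_n$, the sequence $c^{jh}\odel(X_{jh},Y_{jh})$ is a supermartingale that dominates $D_{jh}$.

Suppose first that $\tau$ takes dyadic values $t_1<\dots<t_k$ and that $\{\tau=t_i\}\in\cJ_{t_i}$. Given $\varepsilon>0$, choose $H_i\in\cJ^0_{t_i}$ with $\gamma(H_i\,\triangle\,\{\tau=t_i\})<\varepsilon/k$. Let $\tau'$ be the first $t_i$ for which $H_i$ occurs, or $t_k$ if there is none. Then $\gamma(\tau'\ne\tau)<\varepsilon$ and $D_{\tau'}$ is tame. For large $n$, $\tau'$ is a stopping time of the chain, so $\EE_{\gamma_n}[D_{\tau'}]\le\odel(x,y)$. Passing to the limit gives $\EE_\gamma[D_\tau]\le\odel(x,y)+\varepsilon$.

A general bounded stopping time $\tau$ of $(\cJ_{t+})$ is the decreasing limit of the times $2^{-j}(\lfloor2^j\tau\rfloor+1)$, which are of the kind just treated. Right-continuity of $D$ finishes the proof.
\end{proof}

\section{Comparing the two pseudometrics}\label{sec:compare}

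\subsection{They define the same equivalence}

Let $R$ be an equivalence on $E$ such that $x\,R\,y$ implies $\obs(x)=\obs(y)$. A set $H\subset\Omega$ is \emph{$R$-closed} if it contains $\omega'$ whenever it contains some $\omega$ with $\omega(t)\,R\,\omega'(t)$ for all $t$. Following~\cite{CCP19}, $R$ is a \emph{bisimulation} if $x\,R\,y$ implies $\PP^x(H)=\PP^y(H)$ for every measurable $R$-closed $H$.

We call $R$ a \emph{kernel bisimulation} if $x\,R\,y$ implies $P_t(x)(C)=P_t(y)(C)$ for every $t$ and every Borel set $C$ that is a union of $R$-classes. It is shown in~\cite{CCP19} that this notion is too weak for the Brownian motion of Example~\ref{ex:irregular}. For regular observables, it relates the same states as bisimulation does.

\begin{theorem}\label{thm:kernel}
Every $f\in\cL_\sigma$ satisfies
\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le N(f)\,\odel(x,y).
\end{equation}
Moreover, the following are equivalent, and in particular (1) and (2) do not depend on $c$:
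\begin{enumerate}
\item $\odel(x,y)=0$;
\item $\od(x,y)=0$;
\item under some co-adapted coupling, almost surely $\obs(X_t)=\obs(Y_t)$ for all $t$;
\item $x$ and $y$ are related by a bisimulation;
\item $x$ and $y$ are related by a kernel bisimulation.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sound}(3) to a coupling that is optimal for $\odel(x,y)$. This gives~\eqref{eq:lip}, and hence (1)$\Rightarrow$(2). Theorem~\ref{thm:coupling} gives (2)$\Leftrightarrow$(3).

For (2)$\Rightarrow$(4), let $R=\{\od=0\}$. If $u\,R\,v$, Lemma~\ref{lem:step} gives a coupling of $\PP^u$ and $\PP^v$ with $U_c(\od)=0$ almost surely. Under it $X_t\,R\,Y_t$ for all $t$, so $\one_H(X)=\one_H(Y)$ almost surely for every $R$-closed $H$. Thus $R$ is a bisimulation.

For (4)$\Rightarrow$(5), use the sets $H=\{X_t\in C\}$.

For (5)$\Rightarrow$(1), we check by induction that every $f\in\Lambda$ is constant on the classes of a kernel bisimulation $R$. Only $\langle t\rangle f$ needs comment. If $f$ is constant on classes, its level sets are unions of classes. So $f$ has the same law under $P_t(u)$ and $P_t(v)$ whenever $u\,R\,v$.
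\end{proof}

\subsection{They define different distances}

\begin{example}\label{ex:absorbed}
Take Brownian motion on $[0,1]$, absorbed at both ends, with $\obs(x)=x$. This is a diffusion. For every $0<c\le1$,
\[
\odel(x,y)=|x-y|,\qquad\od(x,y)=\one_{\{x\ne y\}} .
\]

To see this, let $x<y$ and drive both copies by the same Brownian motion. Then $Y-X$ is a bounded nonnegative martingale, so $\EE[D_\tau]\le y-x$ for every $\tau$. Since $\odel\ge\delta_0$, the first formula follows.

For $v>0$ and $h>0$ we have $P_h(v)(\{1\})>0$, and $\od(0,1)=1$. Condition (G) of Lemma~\ref{lem:onestep} gives $\od(0,v)\ge c^h$, hence $\od(0,v)=1$. For $x<y$, the coupling above shows that $P_h(x)(\{0\})>P_h(y)(\{0\})$. So every coupling of these laws gives positive mass to $\{0\}\times(0,1]$. Condition (G) now gives $\od(x,y)\ge c^h$, and we let $h\downarrow0$.
\end{example}

The coupling formula also computes $\od$ for many L\'evy processes.

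\begin{proposition}
Let $L$ be a real L\'evy process such that $L_t$ has full support for every $t>0$. Let $\obs$ be continuous and nondecreasing. Then, for every $c$,
\[
\od(x,y)=\sup_{z\in\RR}|\obs(x+z)-\obs(y+z)| .
\]
\end{proposition}

\begin{proof}
The coupling $(x+L,y+L)$ gives ``$\le$''. Let $x>y$ and $r=\od(x,y)$, and suppose that $\obs(x+z)-\obs(y+z)>r$. Choose $t,\eta>0$ with $\obs(x+z)-\obs(y+z+\eta)>rc^{-t}$. Under an optimal coupling, $X_t\ge x+z$ almost surely forces $Y_t>y+z+\eta$. Hence $\PP(L_t\ge z)\le\PP(L_t>z+\eta)$, which contradicts full support.
\end{proof}

For standard Brownian motion and $\obs=\chi$, this gives $\od(-n,-n-1)=1$. Under the reflection coupling, the observations differ only if the upper copy reaches $0$ before $-n-\frac12$. So $\odel(-n,-n-1)\le1/(2n+1)$.

\subsection{Which pairs of pseudometrics occur}

We have found two constraints, the inequality $\odel\le\od$ and the Lipschitz bound~\eqref{eq:lip}. We now show that there are no others. By Theorem~\ref{thm:coupling}, scaling $\obs$ scales both pseudometrics, so the bound on $m'$ below only fixes a scale.

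\begin{theorem}\label{thm:pairs}
Let $0<c\le1$, let $K$ be a Polish space, and let $m,m'$ be pseudometrics on $K$ with $\sup m'<1$. The following are equivalent.
\begin{enumerate}
\item There are a right process, an observable and a Borel map $\iota:K\to E$ such that
\[
m(k,k')=\odel(\iota k,\iota k'),\qquad m'(k,k')=\od(\iota k,\iota k')\qquad\text{for all }k,k'\in K .
\]
\item We have $m\le m'$. Also $m=m_A$ and $m'=m_{A'}$ for countable sets $A,A'$ of Borel functions $K\to[0,1]$, where each member of $A'$ is Lipschitz with respect to $m$.
\end{enumerate}
If these hold, $K$ is compact and $m$ is continuous, then the process can be chosen to be a diffusion with a continuous observable.
\end{theorem}

The construction uses the following processes. Let $\alpha:K\times\RR\to\RR$ be continuous, and nondecreasing in its second argument. Let $B$ be a standard Brownian motion. The \emph{clocked Brownian motion} on $K\times\RR^2$, started at $(k,s,b)$, is
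\[
X_t=\big(k,\ s+t,\ b+B_{\alpha(k,s+t)-\alpha(k,s)}\big).
\]
It is Markov. Its trajectories are continuous and depend continuously on the starting point, locally uniformly in time. Its kernels therefore preserve bounded continuous functions, so it is a right process.

If $K$ is compact, the kernels also preserve vanishing at infinity, since the variance at time $t$ is bounded when $s$ is bounded. Strong continuity of the semigroup then follows from pointwise continuity \cite[III.6.7]{RW}. In this case the process is a diffusion.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For (1)$\Rightarrow$(2), compose the expressions of $\Lambda$ and $\cL_\sigma$ with $\iota$, and use Theorem~\ref{thm:logic} and~\eqref{eq:lip}.

Assume (2). The process will first display the tests in $A$ with certainty, and then display those in $A'$ only on rare events.

\emph{The construction.} Write $A=\{f_1,f_2,\dots\}$ and $A'=\{g_1,g_2,\dots\}$, with repetitions allowed. Let $\beta_j$ be a Lipschitz constant of $g_j$ for $m$, and let $\rho=\sup m'$. Subtracting infima, we may assume that all these functions take values in $[0,\rho]$. Choose $T>0$ with $c^{-2T}\rho\le1$.

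We need a Borel function $F:K\times\RR\to[0,\rho]$, right-continuous in $s$ and zero for $s\notin(0,T)$, such that
\begin{equation}\label{eq:F}
\sup_s|F(k,s)-F(k',s)|=m(k,k').
\end{equation}
Take $F(k,s)=\sum_i\phi_i(s)f_i(k)$, where $\phi_i\ge0$ is continuous, has maximum $1$, and is supported in $(T-T/i,\,T-T/(i+1))$.

Next choose continuous functions $\psi_j:\RR\to[0,1]$ with pairwise disjoint supports in $(T,2T)$, and times $t_j$ with $\psi_j(t_j)=1$. Let $B^*=\max_{t\le T}B_t$, and choose $R_j\ge j$ with $\beta_j\,\PP(B^*>R_j)\le2^{-j}$.

Take the clocked Brownian motion with $\alpha(k,s)=\max\{0,s-T\}$. Put $\iota k=(k,0,0)$ and
\[
\obs(k,s,b)=c^{-s}\Big(F(k,s)+\sum_{j\ge1}\psi_j(s)\,\chi(b-R_j)\,g_j(k)\Big).
\]
At each point at most one term is nonzero, so $\obs$ takes values in $[0,1]$. The sum over $j$ is locally finite in $b$. Hence $\obs$ is right-continuous along trajectories.

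\emph{Lower bounds.} Consider any coupling started from $(\iota k,\iota k')$. For $t<T$ we have $D_t=|F(k,t)-F(k',t)|$. So $\odel(\iota k,\iota k')\ge m(k,k')$ by~\eqref{eq:F}.

With positive probability, the last coordinate of $X_{t_j}$ exceeds $R_j+1$. On this event $D_{t_j}\ge g_j(k)-g_j(k')$. Exchanging the two copies and taking the supremum over $j$ gives $\od(\iota k,\iota k')\ge m'(k,k')$.

\emph{Upper bounds.} Drive both copies by the same $B$. For $t<T$ we have $D_t\le m(k,k')\le m'(k,k')$. For $t\ge T$ we have both
\[
D_t\le m'(k,k')\qquad\text{and}\qquad D_t\le m(k,k')\sum_j\beta_j\one_{\{B^*>R_j\}} .
\]
It follows that $\od(\iota k,\iota k')\le m'(k,k')$.

Both copies are deterministic up to time $T$. So for any stopping time $\tau$, the event $\{\tau<T\}\in\cJ_T$ has probability $0$ or $1$. In either case $\EE[D_\tau]\le m(k,k')$, because the last sum has expectation at most $1$. Thus $\odel(\iota k,\iota k')\le m(k,k')$.

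\emph{The compact case.} If $m$ is continuous, so is each $g_j$. It suffices to find a continuous $F$. Let $C\subset(0,T)$ be a Cantor set and $p:C\to K$ a continuous surjection \cite[4.18]{Kechris}. Put $F(k,s)=m(k,p(s))$ for $s\in C$ and $F(k,s)=0$ for $s\notin(0,T)$. Interpolate affinely in $s$ on the remaining intervals. This function is continuous. Each $F(\cdot,s)$ is nonexpansive for $m$, and the value $m(k,k')$ in~\eqref{eq:F} is attained when $p(s)=k'$.
\end{proof}

\begin{corollary}
Two pseudometrics $m,m'<1$ on a finite set are the values of $\odel$ and $\od$ on states of some diffusion with a continuous observable if and only if $m\le m'$ and they vanish on the same pairs.
\end{corollary}

\begin{proof}
Necessity follows from Theorems~\ref{thm:logic} and~\ref{thm:kernel}. For sufficiency, apply Theorem~\ref{thm:pairs} to the functions $m(\cdot,k)$ and $m'(\cdot,k)$. On a finite set, the latter are Lipschitz for $m$ as soon as the zero sets agree.
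\end{proof}

On infinite sets, the Lipschitz condition does not follow even from equality of the topologies. Let $\kappa$ be the Cantor function on $K=[0,1]$, and put
\[
m(k,k')=\tfrac13|k-k'|,\qquad m'(k,k')=m(k,k')+\tfrac13|\kappa(k)-\kappa(k')| .
\]
A function $g$ that is Lipschitz for $m$ and nonexpansive for $m'$ is absolutely continuous, with $|g'|\le\frac13$ almost everywhere. So $|g(1)-g(0)|\le\frac13<m'(0,1)$, and no process realizes this pair.

For a diffusion with $c<1$, each iterate $\delta_n$ is continuous~\cite{CCP23}. Our last result shows that the limit need not be. It reflects the observation in~\cite{BBPSZ} that bicausal couplings are very rigid in continuous time.

\begin{proposition}\label{prop:discontinuous}
There is a diffusion with a continuous observable for which $\odel$ is discontinuous for every $c$.
\end{proposition}

\begin{proof}
Extend $\kappa$ to $\RR$ by $\kappa(s+1)=\kappa(s)+1$. On $K=[0,1]$ put $\alpha(0,s)=s$, and $\alpha(k,s)=k\,\kappa(s/k)$ for $k>0$. Since $|\alpha(k,s)-s|\le k$, this function is continuous. Take the clocked Brownian motion with $\obs(k,s,b)=\chi(b)$.

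Let $k=1/n$, and consider any co-adapted coupling from $(k,0,0)$ and $(0,0,0)$. The last coordinates $M$ and $M'$ are continuous $(\cJ_t)$-martingales with quadratic variations $\alpha(k,t)$ and $t$. These two functions define mutually singular measures. So $\langle M,M'\rangle=0$ by the Kunita--Watanabe inequality. By It\^o's formula,
\[
\exp\big(iuM_t+ivM'_t+\tfrac12u^2\alpha(k,t)+\tfrac12v^2t\big)
\]
is a martingale for all real $u,v$. Since $\alpha(k,1)=1$, the variables $M_1$ and $M_1'$ are independent and standard normal. Theorem~\ref{thm:coupling} with $\tau=1$ gives
\[
\odel\big((1/n,0,0),(0,0,0)\big)\ge c\,\EE|\chi(M_1)-\chi(M'_1)| ,
\]
and the right-hand side is a positive constant independent of $n$.
\end{proof}

\section{Conclusion}

Both behavioural pseudometrics have a fixpoint, a logic and an optimal coupling for every right process with a regular observable. The first measures the expected discrepancy at the worst stopping time, and the second measures the largest discrepancy that can occur. Their common zero set is bisimilarity, and Theorem~\ref{thm:pairs} describes all the ways in which they can otherwise differ.

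Some questions remain. The classification is complete for right processes, but within the narrower class of diffusions we have proved it only when $m$ is continuous on a compact set. Proposition~\ref{prop:discontinuous} shows that this does not cover every case. We also do not know whether the optimal couplings can always be chosen to be Markov processes on $E\times E$. Finally, Example~\ref{ex:irregular} shows that observables which are not regular would require a richer logic.

\appendix

\section{Proofs for Section~\ref{sec:background}}\label{app:background}

\subsection{Couplings}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The measures $\mu$ and $\nu$, and measurable functions on $Z$, extend to the ambient Polish space. Every coupling of the extended measures is carried by $Z\times Z$. So we may assume that $Z$ is Polish. Then $\Gamma(\mu,\nu)$ is tight and weakly closed, and Prokhorov's theorem gives a subsequence converging weakly to some $\gamma\in\Gamma(\mu,\nu)$.

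Let $\varphi=\Phi(a,b)$ be tame and let $\varepsilon>0$. By the theorems of Lusin and Tietze, there are continuous maps $a',b':Z\to[0,1]^k$ with $\mu(a\ne a')<\varepsilon$ and $\nu(b\ne b')<\varepsilon$. Under every coupling, $\varphi$ agrees with the bounded continuous function $\Phi(a',b')$ outside a set of measure less than $2\varepsilon$. Hence
\[
\limsup_n\Big|\int\varphi\,\dee\gamma_n-\int\varphi\,\dee\gamma\Big|\le8\varepsilon\|\Phi\|_\infty .\qedhere
\]
\end{proof}

\subsection{Optimal transport theory}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $S$ be the supremum in the statement. Every $h\in[A]$ is nonexpansive for $m_A$, so $S\le W(m_A)(\mu,\nu)$.

Let $A_0\subset A$ be finite, nonempty and symmetric, and write $m=m_{A_0}$. We first show that $W(m)(\mu,\nu)\le S$. Fix $\varepsilon>0$. Partition $Z$ into finitely many nonempty measurable cells $C_i$ of $m$-diameter at most $\varepsilon$, and choose $w_i\in C_i$. Kantorovich--Rubinstein duality on a finite set gives a coupling $(p_{ij})$ of $(\mu(C_i))_i$ and $(\nu(C_j))_j$, and numbers $u_i$, such that
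\[
|u_i-u_j|\le m(w_i,w_j),\qquad
\sum_{i,j}p_{ij}\,m(w_i,w_j)=\sum_iu_i\big(\mu(C_i)-\nu(C_i)\big).
\]
After adding a constant, $u_i\in[0,1]$ for all $i$. The coupling $\sum_{p_{ij}>0}p_{ij}\,\mu(\cdot\mid C_i)\otimes\nu(\cdot\mid C_j)$ shows that
\[
W(m)(\mu,\nu)\le\sum_iu_i\big(\mu(C_i)-\nu(C_i)\big)+2\varepsilon .
\]

Define
\[
u(z)=\min_i\ \min\Big\{1,\ u_i+\max_{a\in A_0}\max\{0,a(z)-a(w_i)\}\Big\}.
\]
Since $A_0$ is symmetric, the maximum over $a$ equals $m(z,w_i)$. So $u$ is nonexpansive for $m$ and $u(w_i)=u_i$. Replace each $u_i$ and each $a(w_i)$ in this formula by a rational in $[0,1]$ at distance at most $\varepsilon$. This gives $h\in[A]$ with $|h-u|\le2\varepsilon$, and therefore $|h-u_i|\le3\varepsilon$ on $C_i$. It follows that $W(m)(\mu,\nu)\le S+8\varepsilon$, which proves the claim.

Now write $A$ as an increasing union of finite symmetric sets $A_n$. Choose couplings $\gamma_n$ with $\int m_{A_n}\,\dee\gamma_n\le S+1/n$, and let $\gamma$ be a limit as in Lemma~\ref{lem:compact}. Each $m_{A_j}$ is tame and is bounded by $m_{A_n}$ for $n\ge j$, so $\int m_{A_j}\,\dee\gamma\le S$. By monotone convergence, $\int m_A\,\dee\gamma\le S$. Thus $\gamma$ is optimal and $W(m_A)(\mu,\nu)=S$.
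\end{proof}

\end{document}
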